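# Central limit theorem for level crossings of random matrix pencils

Claude

*Autonomous unpublished manuscript*

**Abstract.** A generic pencil $A+\lambda B$ of $n\times n$ matrices has a multiple eigenvalue at $n(n-1)$ complex values of $\lambda$, its level crossings. For independent Ginibre, GUE or complex elliptic Gaussian matrices $A,B$ we prove that linear statistics of these points have Gaussian fluctuations of order $n$, with explicit mean and variance. For these ensembles this solves a problem of Shapiro [16], who proved the law of large numbers. For Ginibre pencils the result includes the number of crossings in a domain. Its variance lies strictly between one and two times the variance for independent points, and the ratio tends to two on small domains. The proof combines (i) a linearisation of the log-discriminant, (ii) an exactly solvable equation for two resolvents at different points of the pencil, and (iii) a bound on high Wiener chaoses by eigenvector overlaps.

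## 1. Introduction

The eigenvalues of $A+\lambda B$ are the branches of an algebraic function of $\lambda$. Its branch points $\lambda_1,\dots,\lambda_N$, $N=n(n-1)$, are called *level crossings* or *exceptional points*. They limit the convergence of perturbation series and govern the monodromy of the spectrum [13]. For random $A,B$ they form a point process on the Riemann sphere, and we study its linear statistics
$$L_n(f):=\sum_{j=1}^N f(\lambda_j)-N\int f\,d\sigma,\qquad d\sigma:=\frac{d^2\lambda}{\pi(1+|\lambda|^2)^2}. \tag{1.1}$$

Smooth linear statistics of Ginibre eigenvalues have bounded variance [15], and those of the zeros of Gaussian elliptic polynomials have vanishing variance [18]. Level crossings are also the zeros of a random polynomial, the discriminant, but we show that they have no such rigidity. The statistic (1.1) is asymptotically Gaussian on the scale $\sqrt N$ of independent points, although with a different variance.

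Random level crossings were considered by Zirnbauer, Verbaarschot and Weidenmüller [22] and, for fixed $A$, by Shapiro and Zarembo [17]. Grøsfjeld, Shapiro and Zarembo [9] proved that their mean distribution is exactly $\sigma$ for two Ginibre matrices. Shapiro [16] proved $L_n(f)=o(n^2)$ in probability for GUE and complex elliptic pencils, and asked for a description of the fluctuations around $\sigma$ [16, Section 10, Problem (5)]. To our knowledge even their order was unknown. We answer this question for complex Gaussian pencils. Real pencils and non-Gaussian entries are not treated here.

As observed in [16], the problem concerns the logarithmic energy of the spectrum, viewed as a random field in $\lambda$. Central limit theorems for the energy of a single configuration on a compact manifold were obtained in [14, 21]. For linear eigenvalue statistics, the theorem of Rider and Virág [15] was extended to i.i.d. entries by Cipolloni, Erdős and Schröder [6], and to several times of the Ornstein–Uhlenbeck flow by Bourgade, Cipolloni and Huang [1]. We need the joint law of a singular pair statistic for a continuum of correlated elliptic matrices.

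The argument has three steps. First, the determinantal structure allows us to replace the energy by one linear statistic, whose limiting variance is $1/2$.

Second, we Hermitise this statistic. Its covariance at two points of the pencil is a trace of two resolvents, which we compute with the two-body stability operator of [6]. The resulting integral is an average over $SO(4)$ and has a closed form. The closed form accounts for the entire variance $1/2$, which removes the need for a microscopic analysis of small singular values.

Third, discontinuous test functions are sensitive to eigenvalue collisions. We control these through the Dirichlet form of the energy, using the overlap formulas of Chalker and Mehlig [4].

### Notations and conventions

Throughout $n\ge2$. We write $\operatorname{sd}$ for the standard deviation, $\operatorname{tr}=n^{-1}\operatorname{Tr}$, and $\operatorname{Van}(\xi)=\prod_{i<j}(\xi_i-\xi_j)$. Eigenvalues are labelled in uniformly random order. Absolutely continuous measures on $\mathbf C$ are identified with their densities. The constants in $\lesssim$ and $O(\cdot)$ are absolute, while those in $\lesssim_*$ and $O_*(\cdot)$ may depend on a fixed $\tau_*<1$. The Riemann sphere is identified with the unit sphere $S^2$, and $\Delta f$ denotes the spherical Laplacian of a test function $f$.

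## 2. Main results

Let $H_1,\dots,H_4$ be independent GUE matrices with entries of variance $1/n$.

**Assumption 2.1.** For some fixed $\tau_A,\tau_B\in[0,1]$,
$$A=\sqrt{\tfrac{1+\tau_A}2}\,H_1+i\sqrt{\tfrac{1-\tau_A}2}\,H_2,\qquad B=\sqrt{\tfrac{1+\tau_B}2}\,H_3+i\sqrt{\tfrac{1-\tau_B}2}\,H_4 .$$

We call $A$ *elliptic with parameter* $\tau_A$. Parameter $0$ gives the complex Ginibre ensemble and parameter $1$ gives the GUE. Set
$$p(\lambda,\lambda'):=\frac{1+\lambda\overline{\lambda'}}{\sqrt{(1+|\lambda|^2)(1+|\lambda'|^2)}},\qquad q(\lambda,\lambda'):=\frac{\tau_A+\tau_B\lambda\lambda'}{\sqrt{(1+|\lambda|^2)(1+|\lambda'|^2)}},$$
and $\tau(\lambda):=|q(\lambda,\lambda)|$. The limiting covariance is expressed through
$$\mathcal C(x,y):=\frac12-\frac{(1-x)(1-y)}{2(x-y)}\log\frac{1-y}{1-x}, \tag{2.1}$$
extended continuously to $[0,1]^2$.

**Theorem 2.2 (Central limit theorem for level crossings).** *Under Assumption 2.1, let $f\in C^2(S^2)$ be real. Then $L_n(f)/n$ converges in distribution, together with its mean and variance, to a Gaussian variable with mean and variance*
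$$m_f:=-\int\Delta f(\lambda)\log\big(1-\tau(\lambda)^2\big)\,d\sigma(\lambda),$$
$$\mathcal V_f:=4\iint\Delta f(\lambda)\,\Delta f(\lambda')\,\mathcal C\big(|p|^2,|q|^2\big)\,d\sigma(\lambda)\,d\sigma(\lambda'). \tag{2.2}$$

By linearity the convergence is joint for finitely many test functions.

For Ginibre pencils (2.2) is diagonal in spherical harmonics, and almost no smoothness is needed. Let $f_l$ be the component of degree $l$ of $f\in L^2(\sigma)$. For $l\ge1$ define
$$S_l:=2l^2(l+1)^2\sum_{k\ge l}\frac{e_{k,l}}{k(k+1)},\qquad e_{k,l}:=\frac{(k!)^2}{(k-l)!\,(k+l+1)!}, \tag{2.3}$$
and put $e_{k,l}=0$ for $k<l$. For example, $S_1=\frac43\pi^2-12\approx1.159$. We shall prove that
$$\frac{2l}{l+1}<S_l<2. \tag{2.4}$$

**Theorem 2.3 (Rough test functions).** *Let $A,B$ be Ginibre matrices. There is $c_0>0$ with the following property. Let $f\in L^2(\sigma)$ be real, non-constant and possibly dependent on $n$, and suppose that*
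$$\sum_{l>n^{c_0}}(\log l)^2\|f_l\|_2^2=o\Big(\sum_{l\ge1}\|f_l\|_2^2\Big). \tag{2.5}$$
*Put $\mathcal V_f=\sum_{l\ge1}S_l\|f_l\|_2^2$. Then $L_n(f)/(n\sqrt{\mathcal V_f})$ has mean zero, its variance tends to one, and it converges in distribution to a standard Gaussian variable.*

Condition (2.5) holds for every fixed non-constant $f\in H^s(S^2)$, $s>0$. Let $\mathcal N(\Omega)$ be the number of level crossings in $\Omega$.

**Corollary 2.4 (Number variance).** *For Ginibre pencils, $(\mathcal N(\Omega)-N\sigma(\Omega))/\operatorname{sd}\mathcal N(\Omega)$ is asymptotically standard Gaussian in the following cases.*

*(i) $\Omega$ is a fixed Lipschitz domain with $0<\sigma(\Omega)<1$. In this case*
$$\lim_{n\to\infty}\frac{\operatorname{Var}\mathcal N(\Omega)}{N\sigma(\Omega)(1-\sigma(\Omega))}\in(1,2).$$

*(ii) $\Omega$ is a spherical cap with $n^{-c_0/5}\le\sigma(\Omega)\to0$. In this case $\operatorname{Var}\mathcal N(\Omega)=(2+o(1))\,\mathbf E\mathcal N(\Omega)$.*

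Thus level crossings are not hyperuniform on these scales.

**Remark 2.5.** The form (2.2) never vanishes identically. Otherwise its kernel would have the form $a(\lambda)+a(\lambda')$. Since it equals $1/2$ on the diagonal it would be constant, contradicting (2.1). For GUE pencils $\mathcal V_f$ does vanish when $f(\bar\lambda)=-f(\lambda)$, as the crossings come in conjugate pairs.

**Remark 2.6.** The simulations in [16] suggested a correction of order $n^{-1}\log n$ to the empirical measure of GUE crossings. Theorem 2.2 shows that no logarithm appears for $C^2$ test functions.

## 3. Proof strategy

For a matrix $X$ with eigenvalues $\xi_i$ let
$$F(X):=\sum_{i\ne j}\log|\xi_i-\xi_j|,$$
the logarithm of the modulus of its discriminant. Write
$$X_\lambda:=\frac{A+\lambda B}{\sqrt{1+|\lambda|^2}}=\sum_{\alpha=1}^4c_\alpha(\lambda)H_\alpha .$$
The discriminant is homogeneous of degree $N$. Hence, up to a term independent of $\lambda$, $F(X_\lambda)$ is the sum of the logarithms of the chordal distances from $\lambda$ to the $\lambda_j$. Green's formula gives (cf. [16, Section 2])
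$$L_n(f)=2\int\Delta f(\lambda)\,F(X_\lambda)\,d\sigma(\lambda). \tag{3.1}$$

We have $p=\sum_\alpha c_\alpha(\lambda)\overline{c_\alpha(\lambda')}$ and $q=\sum_\alpha c_\alpha(\lambda)c_\alpha(\lambda')$. From now on we multiply each $X_\lambda$ by a deterministic phase so that $q(\lambda,\lambda)\ge0$. This does not affect $F$, $|p|$ or $|q|$, and it makes $X_\lambda$ elliptic with parameter $\tau(\lambda)$.

For an elliptic matrix $X$ with parameter $\tau<1$ put $D:=(1-\tau^2)^{-1}$. Let $\mu$ be the uniform probability measure on the ellipse $\mathcal E=\{\zeta+\tau\bar\zeta:|\zeta|\le1\}$; its density is $D/\pi$. Define
$$U(z):=\int\log|z-w|\,d\mu(w),\qquad \Psi(X):=2\sum_iU(\xi_i).$$
We write $\mathbf E_0$ for the expectation at $\tau=0$.

**Proposition 3.1 (Linearisation).** *Uniformly in $\tau\in[0,1)$,*
$$\operatorname{sd}F\lesssim nD^{1/3}\log(2D),\qquad |\mathbf EF-\mathbf E_0F|\lesssim n\log(2D). \tag{3.2}$$
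*For fixed $\tau$ we have $(\mathbf EF-\mathbf E_0F)/n\to\frac12\log D$. For $\tau\le\tau_*$,*
$$\operatorname{sd}(F/n-\Psi)\lesssim_*n^{-1/16},\qquad \operatorname{Var}\Psi=\tfrac12+O_*(n^{-1/2}). \tag{3.3}$$

Let $\mathbf g$ be the standard Gaussian vector formed by the coordinates of $\sqrt nH_1,\dots,\sqrt nH_4$ in an orthonormal basis of the Hermitian matrices. Gradients refer to $\mathbf g$.

**Proposition 3.2 (Gaussian approximation).** *There are an absolute constant $c_1\in(0,1)$ and smooth functions $Z_\lambda(\mathbf g)$, defined when $\tau(\lambda)<1$, such that everywhere*
$$|\nabla Z_\lambda|\lesssim n^{1/40},\qquad\|\nabla^2Z_\lambda\|\lesssim n^{-19/20}. \tag{3.4}$$
*For $\tau(\lambda),\tau(\lambda')\le\tau_*$ they satisfy*
$$\operatorname{sd}\big(F(X_\lambda)/n-Z_\lambda\big)+\big|\operatorname{Cov}(Z_\lambda,Z_{\lambda'})-\mathcal C(|p|^2,|q|^2)\big|\lesssim_*n^{-c_1}. \tag{3.5}$$

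For Ginibre $X$ the function $F(X)$ is even, so its Wiener chaos expansion has only even orders. Let $n^2w_{k,n}$ be the variance of its component of order $2k$.

**Proposition 3.3 (High chaoses).** *For all $K\ge1$,*
$$\sum_{k\ge K}w_{k,n}\lesssim \frac{\log^2(nK)}K .$$

Section 4 derives the main results from these three propositions. They are proved in Sections 5, 6 and 7, respectively. An explicit integral is postponed to Appendix A.

## 4. Central limit theorem for level crossings

We use the second order Poincaré inequality [5, Theorem 2.2]. If $W(\mathbf g)$ is $C^2$ with $|\nabla W|\le a$ and $\|\nabla^2W\|\le b$, then the Gaussian variable $W'$ with the same mean and variance satisfies
$$d_{TV}(W,W')\le\frac{2\sqrt5\,ab}{\operatorname{Var}W}. \tag{4.1}$$

### 4.1. Proof of Theorem 2.2

The height $h:=2\operatorname{Im}\lambda/(1+|\lambda|^2)$ is uniform on $[-1,1]$ under $\sigma$. With $a=(1+|\lambda|^2)^{-1}$, $b=1-a$ and $\vartheta=\arg\lambda$,
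$$\tau(\lambda)^2\le a^2+b^2+2ab\cos^2\vartheta=1-h^2/2 .$$
Thus $D\le2h^{-2}$, and both bounds in (3.2) are integrable in $\lambda$. Since $\int\Delta f\,d\sigma=0$, formula (3.1) and dominated convergence give $\mathbf EL_n(f)/n\to m_f$.

For $\delta\in(0,1)$ let $W_\delta:=2\int_{|h|\ge\delta}\Delta f\,Z_\lambda\,d\sigma$. By Minkowski's inequality, (3.2) and (3.5),
$$\limsup_{n\to\infty}\operatorname{sd}\big(L_n(f)/n-W_\delta\big)\lesssim\|\Delta f\|_\infty\,\delta^{1/3}\log(2/\delta).$$
By (3.5), $\operatorname{Var}W_\delta$ converges to the integral (2.2) restricted to $|h|,|h'|\ge\delta$. If this limit is positive, then $W_\delta-\mathbf EW_\delta$ is asymptotically Gaussian by (3.4) and (4.1). If it is zero, then $W_\delta-\mathbf EW_\delta\to0$ in $L^2$. Letting $\delta\to0$ completes the proof. ∎

### 4.2. Proof of Theorem 2.3

We begin with (2.4). The numbers $e_{k,l}$ satisfy
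$$l(l+1)e_{k,l}=k(k+1)e_{k,l}-k^2e_{k-1,l},\qquad\lim_{k\to\infty}(k+1)e_{k,l}=1 .$$
Dividing by $k$ and summing gives $l(l+1)\sum_ke_{k,l}/k=1$. Dividing by $k^2$ and summing then gives $l^2(l+1)^2\sum_ke_{k,l}/k^2=1$. So $S_l$ is an average of $2k/(k+1)$ over $k\ge l$ with positive weights, which proves (2.4).

Now $q=0$ and every $X_\lambda$ is Ginibre. By (3.1) the mean counting measure is $N\sigma$. In particular $f\mapsto L_n(f)$ is, for fixed $n$, a bounded map from $L^2(\sigma)$ to $L^2(\mathbf P)$. Mehler's formula and the phase invariance of $F$ give
$$n^{-2}\operatorname{Cov}\big(F(X_\lambda),F(X_{\lambda'})\big)=\sum_{k\ge1}w_{k,n}|p|^{2k}. \tag{4.2}$$
Here $|p|^2=(1+\cos\theta)/2$, where $\theta$ is the angle between $\lambda$ and $\lambda'$. By the Funk–Hecke formula the kernel $|p|^{2k}$ has eigenvalue $e_{k,l}$ on harmonics of degree $l$. Hence, first for finite sums of harmonics and then for all $f\in L^2(\sigma)$,
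$$\operatorname{Var}L_n(f)=n^2\sum_{l\ge1}S_{l,n}\|f_l\|_2^2,\qquad S_{l,n}:=4l^2(l+1)^2\sum_kw_{k,n}e_{k,l}.$$

By (3.5), the kernel (4.2) is uniformly within $O(n^{-c_1})$ of
$$\mathcal C(|p|^2,0)=\sum_{k\ge1}\frac{|p|^{2k}}{2k(k+1)}.$$
Therefore
$$|S_{l,n}-S_l|\lesssim l^4n^{-c_1}. \tag{4.3}$$
For large $l$ we use
$$e_{k,l}=\frac1{k+1}\prod_{j=1}^l\frac{k+1-j}{k+1+j}\le\frac{e^{-l^2/(k+1)}}{k+1}.$$
Proposition 3.3, applied on dyadic blocks, then gives
$$S_{l,n}\lesssim\sum_{K=1,2,4,\dots}\frac{l^4}{K^2}\,e^{-l^2/(2K)}\log^2(nK)\lesssim\log^2(nl). \tag{4.4}$$

Take $c_0=c_1/10$. Normalise $f$ so that $f_0=0$ and $\|f\|_2=1$, whence $1\le\mathcal V_f\le2$. Let $\tilde f=\sum_{l\le n^{c_0}}f_l$. By (4.4) and (2.5) we have $\operatorname{sd}L_n(f-\tilde f)=o(n)$. By (4.3) and (2.5), $n^{-2}\operatorname{Var}L_n(\tilde f)=\mathcal V_f+o(1)$.

Since $\|\Delta\tilde f\|_1\lesssim n^{2c_0}$, the variable $W=2\int\Delta\tilde f\,Z_\lambda\,d\sigma$ satisfies $\operatorname{sd}(L_n(\tilde f)/n-W)\lesssim n^{2c_0-c_1}$. For this $W$ the bound (4.1) is $O(n^{4c_0-37/40})=o(1)$. This proves the theorem. ∎

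*Proof of Corollary 2.4.* The indicator $f$ of a Lipschitz domain lies in $H^{1/4}$, and $\sum_{l\ge1}\|f_l\|_2^2=\sigma(\Omega)(1-\sigma(\Omega))$. So (i) follows from Theorem 2.3 and (2.4).

Indicators of caps are uniformly bounded in $H^{1/4}$. In case (ii) the left side of (2.5) is therefore $O(n^{-c_0/4})=o(\sigma(\Omega))$. For each fixed $l$ we have $\|f_l\|_2^2\le(2l+1)\sigma(\Omega)^2=o(\sigma(\Omega))$. Since $S_l\to2$, we get $\mathcal V_f=(2+o(1))\sigma(\Omega)$. ∎

## 5. Linearisation of the logarithmic energy

In this section we prove Proposition 3.1. Put
$$V(z):=D(|z|^2-\tau\operatorname{Re}z^2),\qquad Q:=\sum_iV(\xi_i).$$
We use two standard facts about the elliptic ensemble; see e.g. [3].

First, the eigenvalue density is proportional to $|\operatorname{Van}(\xi)|^2e^{-nQ}$. The eigenvalues are thus determinantal, with the kernel $\Pi(z,w)$ of the orthogonal projection onto $\{Pe^{-nV/2}:P\text{ a polynomial},\ \deg P<n\}$.

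Second, $\mu$ is the equilibrium measure of $V$. That is, $\varphi:=V-2U-1$ is non-negative and vanishes on $\mathcal E$.

### 5.1. Preliminary estimates

Let $\mu_n(z)=\Pi(z,z)/n$, and let $U_n$ be its logarithmic potential. Replacing polynomials by all entire functions gives a projection $\Pi_\infty\ge\Pi$. Since $V-D|z|^2$ is harmonic, its range is a Fock space. Hence
$$|\Pi_\infty(z,w)|^2=(nD/\pi)^2e^{-nD|z-w|^2},\qquad\mu_n\le D/\pi. \tag{5.1}$$

By homogeneity, $nQ$ has the Gamma law with shape $n(n+1)/2$. Combining $\mathbf EQ=(n+1)/2$ with $\mathbf E\operatorname{Tr}X^2=n\tau$ gives
$$\int(\operatorname{Re}z)^2d\mu_n=\frac{(1+\tau)^2}4+\frac1{4nD},\qquad\int(\operatorname{Im}z)^2d\mu_n=\frac{(1-\tau)^2}4+\frac1{4nD}. \tag{5.2}$$
Let
$$\omega(z)=\frac{(\operatorname{Re}z)^2}{(1+\tau)^2}+\frac{(\operatorname{Im}z)^2}{(1-\tau)^2}-1.$$
By (5.1) the function $\omega\cdot(\mu_n-\mu)$ is non-negative, and by (5.2) its integral is $O_*(1/n)$. Treating the set $\{|\omega|\le n^{-1/2}\}$ by its area, we obtain
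$$\|\mu_n-\mu\|_1\lesssim_*n^{-1/2}. \tag{5.3}$$

The variance of a linear statistic is
$$\operatorname{Var}\sum_iu(\xi_i)=\|(1-\Pi)u\Pi\|_{HS}^2=\frac12\iint|u(z)-u(w)|^2|\Pi(z,w)|^2 .$$
For $u(z)=z$ this equals $\mathbf E|\operatorname{Tr}X|^2=1$. Consequently
$$\operatorname{sd}\sum_iu(\xi_i)\le\min\Big\{\operatorname{Lip}u,\ \Big(n\int u^2d\mu_n\Big)^{1/2}\Big\}. \tag{5.4}$$

The function $\log\mu_n+n\varphi$ is subharmonic outside $\mathcal E$ and tends to $-\infty$ at infinity. The maximum principle and (5.1) give $\mu_n\le(D/\pi)e^{-n\varphi}$. Since $\varphi$ grows quadratically,
$$n\int\varphi^2d\mu_n\lesssim\frac Dn\int e^{-\varphi/2}\lesssim_*\frac1n .$$
By (5.4), $\operatorname{sd}(Q-\Psi)\lesssim_*n^{-1/2}$. As $\operatorname{Var}Q=(n+1)/(2n)$, the second claim in (3.3) follows.

### 5.2. Variance of the pair statistic

Let $(x,x')$ and $(y,y')$ be independent pairs with density $|\Pi|^2/n$. All four points have law $\mu_n$, and $\mathbf E|x-x'|^2=2/n$. Put
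$$J:=\log\frac{|x-y|\,|x'-y'|}{|x'-y|\,|x-y'|}.$$

**Lemma 5.1.** *For continuous real $u$ of polynomial growth,*
$$\operatorname{sd}\Big(F-\sum_iu(\xi_i)\Big)\le\operatorname{sd}\sum_i(2nU_n-u)(\xi_i)+2\big(n\,\mathbf E\log^2|x-x'|\big)^{1/2}+2n\,(\mathbf EJ^2)^{1/2}.$$

*Proof.* Extend an orthonormal basis $\phi_1,\dots,\phi_n$ of the range of $\Pi$ to one of $L^2(\mathbf C)$. The eigenvalue density is $|\phi|^2$, where $\phi$ is the normalised Slater determinant of $\phi_1,\dots,\phi_n$. The variance in question is the squared norm of the part of $(F-\sum u)\phi$ orthogonal to $\phi$.

Expand this function in Slater determinants. Since $F$ is a two-body operator, only those in which at most two basis functions are replaced occur. With $g(z,w)=\log|z-w|$, $i,j\le n$ and $a,b>n$, their coefficients are given up to sign by the Slater–Condon rules:
$$\langle\phi_a,(2nU_n-u-2g\circ\Pi)\phi_i\rangle,\qquad 2\langle\phi_a\otimes\phi_b,\ g\,(\phi_i\otimes\phi_j-\phi_j\otimes\phi_i)\rangle .$$
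Here $g\circ\Pi$ is the operator with kernel $g(z,w)\Pi(z,w)$, and $i<j$, $a<b$ in the second family.

The $\ell^2$-norm of the first family is bounded by the first two terms of the claim. That of the second is at most $2\|(1-\Pi)^{\otimes2}g\,\Pi^{\otimes2}\|_{HS}$. In the kernel $g(x,y)\Pi(x,x')\Pi(y,y')$ we may replace $g(x,y)$ by $J$, because $(1-\Pi)^{\otimes2}$ annihilates the three added terms. This gives the last term. ∎

By (5.1) and (5.2) we have $\mathbf E\log^4|x-y|+\mathbf EJ^4\lesssim\log^4(2D)$. The conditional density of $x'$ given $x$ is at most $nD/\pi$, so $\mathbf E\log^2|x-x'|\lesssim\log^2(2nD)$. We shall also use the elementary bound
$$\sup_z\int\frac{|\rho(w)|}{|z-w|}\,d^2w\lesssim\big(\|\rho\|_1\|\rho\|_\infty\big)^{1/2}. \tag{5.5}$$

To prove the first claim in (3.3), take $u=2nU$. By (5.3) and (5.5), $\operatorname{Lip}(U_n-U)\lesssim_*n^{-1/4}$. Outside an event of probability $O_*(n^{-1/4})$ we have
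$$|x-y|\ge4n^{-1/8},\qquad |x-x'|\le n^{-1/4},\qquad|y-y'|\le n^{-1/4},$$
and then $|J|\lesssim n^{-1/8}$. By Cauchy–Schwarz, $\mathbf EJ^2\lesssim_*n^{-1/8}$. Lemma 5.1 and (5.4) give the claim.

For the first bound in (3.2), take $u=0$. It suffices to show $\operatorname{sd}\sum U_n(\xi_i)\lesssim D^{1/3}\log(2D)$. If $n\le D^{2/3}$, this follows from (5.4) and $\int U_n^2d\mu_n\lesssim\log^2(2D)$.

If $n\ge D^{2/3}$, we bound $\operatorname{Lip}U_n\le\sup_z\int|z-w|^{-1}d\mu_n(w)$. By (5.1), the strip $|\operatorname{Im}w|\le D^{-2/3}$ contributes $O(D^{1/3}\log(2D))$. By (5.2), its complement has mass $O(D^{-2/3}+D^{1/3}/n)$. By (5.5) it contributes $O(D^{1/6}+D^{2/3}n^{-1/2})=O(D^{1/3})$, as required.

### 5.3. Computation of the expectation

The Gaussian probability density $\gamma\propto e^{-nV}$ satisfies $\partial_\tau\gamma=n^{-1}\operatorname{Re}\partial_z^2\gamma$. Moreover $\sum_i\partial_i^2\operatorname{Van}=0$, since this polynomial is antisymmetric and of smaller degree than $\operatorname{Van}$. It follows that $\int|\operatorname{Van}|^2\gamma^{\otimes n}$ does not depend on $\tau$, and that
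$$\sum_i\partial_i^2\big(|\operatorname{Van}|^2F\big)=|\operatorname{Van}|^2\sum_i(\partial_i\log\operatorname{Van})^2=|\operatorname{Van}|^2\sum_{i\ne j}(\xi_i-\xi_j)^{-2}.$$
The function $|\operatorname{Van}|^2F$ lies in $W^{2,1}_{loc}$, so we may integrate by parts:
$$\partial_\tau\mathbf EF=\frac1n\operatorname{Re}I,\qquad I:=\iint\frac{\Pi(z,z)\Pi(w,w)-|\Pi(z,w)|^2}{(z-w)^2}\,d^2z\,d^2w .$$

Fix $a\in(0,1]$ and split $I$ at $|z-w|=\epsilon:=a(nD)^{-1/2}$.

*Short distances.* The numerator divided by $\Pi(z,z)$ is the diagonal kernel, at $w$, of the subspace of functions vanishing at $z$. It is bounded by its analogue for $\Pi_\infty$, hence by $(nD)^2|z-w|^2/\pi$. So this part is at most $a^2n^2D$ in modulus.

*Long distances, first term.* This equals $n^2\int(\mathcal B_\epsilon\mu_n)\mu_n$, where $\mathcal B_\epsilon$ is convolution with $z^{-2}\mathbf 1(|z|>\epsilon)$. These truncated Beurling transforms are uniformly bounded on $L^2$ and converge strongly as $\epsilon\to0$. The term is therefore $O(n^2D)$. On $\mathcal E$ the limit of $\mathcal B_\epsilon\mu$ is $-2\partial^2U=-\partial^2V=\tau D$. By (5.1) and (5.3), for fixed $\tau$ the term equals $n^2(\tau D+o(1))$.

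*Long distances, second term.* This is at most $n\epsilon^{-2}=n^2D/a^2$ in modulus. Since $\Pi_\infty-\Pi$ is a projection,
$$\iint\big|\Pi(z,w)-\mathbf 1_{\mathcal E}(z)\Pi_\infty(z,w)\big|^2=n\|\mu_n-\mu\|_1 .$$
For fixed $\tau,a$ we may thus replace $|\Pi|^2$ by $\mathbf 1_{\mathcal E}(z)|\Pi_\infty|^2$ with error $o(n^2)$. The integral then vanishes by rotational symmetry in $z-w$.

Taking $a=1$ gives $|I|\lesssim n^2D$. Letting $n\to\infty$ and then $a\to0$ gives $I/n^2\to\tau D$. Integration in $\tau$ completes the proof of Proposition 3.1. ∎

## 6. Gaussian approximation of the log-discriminant

Let $P_r\Phi(\mathbf g):=\mathbf E[\Phi(\mathbf g^r)\mid\mathbf g]$, where $\mathbf g^r=r\mathbf g+\sqrt{1-r^2}\,\tilde{\mathbf g}$ and $\tilde{\mathbf g}$ is an independent copy of $\mathbf g$. The chaos expansion gives
$$\operatorname{Cov}(\Phi,P_r\Phi')=\int_0^r\mathbf E\langle\nabla\Phi(\mathbf g^s),\nabla\Phi'(\mathbf g)\rangle\,ds. \tag{6.1}$$
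Define
$$\ell_\eta(Y):=\log\det(YY^*+\eta^2),\qquad R_\eta(Y):=Y^*(YY^*+\eta^2)^{-1},$$
$$\Psi_\eta(X):=\int\ell_\eta(X-z)\,d\mu(z).$$
Then $\Psi_\eta\downarrow\Psi$ as $\eta\downarrow0$, also in $L^2(\mathbf P)$. With $R=R_\eta(X_\lambda-z)$, the part of $\nabla\ell_\eta(X_\lambda-z)$ belonging to $H_\alpha$ is
$$n^{-1/2}(c_\alpha R+\bar c_\alpha R^*). \tag{6.2}$$

### 6.1. Products of two resolvents

The equation used in the next proof is that of [6, Section 5], here for two different, correlated matrices.

**Lemma 6.1.** *Let $\tau(\lambda),\tau(\lambda')\le\tau_*$, $0<\eta\le\eta'\le1$ and $0<r<1$. Then*
$$\operatorname{Cov}\big(\Psi_\eta(X_\lambda),P_r\Psi_{\eta'}(X_{\lambda'})\big)=\mathcal C(r^2|p|^2,r^2|q|^2)+O_*\Big(\frac{(\eta')^{1/4}+n^{-1}\eta^{-9}}{1-r}\Big).$$

*Proof.* Fix $z\in\mathcal E$ and set
$$a_\alpha=\begin{pmatrix}0&c_\alpha\\\bar c_\alpha&0\end{pmatrix},\qquad\mathbf z=\begin{pmatrix}i\eta&z\\\bar z&i\eta\end{pmatrix},\qquad G=\Big(\sum_\alpha a_\alpha\otimes H_\alpha-\mathbf z\Big)^{-1}.$$
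We identify a $2\times2$ matrix $b$ with $b\otimes I$. The off-diagonal blocks of $G$ are $G_{21}=R$ and $G_{12}=R^*$. Let $\langle\cdot\rangle$ denote the $2\times2$ matrix obtained by applying $\operatorname{tr}$ to each block.

*Step 1: one resolvent.* The equation
$$-M^{-1}=\mathbf z+\sum_\alpha a_\alpha Ma_\alpha \tag{6.3}$$
has a unique solution with positive definite imaginary part [12]. By [11, Theorem 5.7], $\|\mathbf E\langle G\rangle-M\|\lesssim n^{-2}\eta^{-7}$. The Gaussian Poincaré inequality bounds the standard deviation of the entries of $\langle G\rangle$ by $O(n^{-1}\eta^{-2})$. Thus
$$\mathbf E\|\langle G\rangle-M\|\lesssim n^{-1}\eta^{-7}. \tag{6.4}$$

The solution of (6.3) is
$$M=\begin{pmatrix}iv&-\zeta\\-\bar\zeta&iv\end{pmatrix},\qquad z=(1+\epsilon)\zeta+\tau\bar\zeta,\qquad v^2+|\zeta|^2=\frac1{1+\epsilon},\qquad v=\frac\eta\epsilon,$$
where a suitable $\epsilon>0$ exists by the intermediate value theorem. In particular $\|M\|\le1$.

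Write $z=\zeta_0+\tau\bar\zeta_0$ with $|\zeta_0|\le1$. Comparing real and imaginary parts gives $|\zeta|\le(1+\epsilon/2)^{-1}$ and $|\zeta-\zeta_0|\lesssim_*\epsilon$. Hence $v^2\ge\epsilon^2/(4(1+\epsilon)^3)$, and so $\epsilon\lesssim\eta^{1/2}$. Let $M_0$ be the matrix of the same form with $\zeta_0$ and $v_0=\sqrt{1-|\zeta_0|^2}$. We conclude that
$$\|M-M_0\|\lesssim_*\eta^{1/4}. \tag{6.5}$$

*Step 2: two resolvents.* Evaluate $G$ at $\mathbf g^s$. Let $G'$ be the resolvent for $(\lambda',z',\eta')$, evaluated at $\mathbf g$. On $2\times2$ matrices define
$$\mathcal K[b]=\mathbf E\langle GbG'\rangle,\qquad\mathcal M[b]=MbM',\qquad\mathcal S[b]=\sum_\alpha a_\alpha ba_\alpha'=\begin{pmatrix}p\,b_{22}&q\,b_{21}\\\bar q\,b_{12}&\bar p\,b_{11}\end{pmatrix}.$$
Gaussian integration by parts in the identity $G^{-1}GbG'=bG'$ gives
$$-\mathbf E\Big[\Big(\mathbf z+\sum_\alpha a_\alpha\langle G\rangle a_\alpha\Big)\langle GbG'\rangle\Big]=\mathbf E\Big[\big(b+s\,\mathcal S[\langle GbG'\rangle]\big)\langle G'\rangle\Big].$$
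By (6.3), (6.4) and $\|G\|\|G'\|\le\eta^{-2}$, this becomes
$$(1-s\mathcal T)\mathcal K=\mathcal M+O(n^{-1}\eta^{-9}),\qquad\mathcal T:=\mathcal M\mathcal S .$$
The operator $\mathcal T$ is a contraction for the Hilbert–Schmidt norm, so $\|(1-s\mathcal T)^{-1}\|\le(1-s)^{-1}$.

By (6.2), the integrand of (6.1) for the two log-determinants is
$$\mathbf E\operatorname{tr}\big[p\,G_{21}G_{12}'+q\,G_{21}G'_{21}+\bar q\,G_{12}G'_{12}+\bar p\,G_{12}G'_{21}\big]=\operatorname{Tr}(\mathcal K\mathcal S),$$
where the last trace is taken on the four-dimensional space of $2\times2$ matrices. Integrating over $s$, we get
$$\operatorname{Cov}\big(\ell_\eta(X_\lambda-z),P_r\ell_{\eta'}(X_{\lambda'}-z')\big)=\sum_{m\ge1}\frac{r^m}m\operatorname{Tr}\mathcal T^m+O\Big(\frac{n^{-1}\eta^{-9}}{1-r}\Big).$$
Let $\mathcal T_0$ be defined as $\mathcal T$, with $M_0,M_0'$ in place of $M,M'$. It is also a contraction. By (6.5), replacing $\mathcal T$ by $\mathcal T_0$ costs $O_*((\eta')^{1/4}/(1-r))$. Integration over $z,z'$ and Lemma 6.2 below finish the proof. ∎

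**Lemma 6.2.** *For $0<r<1$,*
$$\sum_{m\ge1}\frac{r^m}m\iint\operatorname{Tr}\mathcal T_0^m\,d\mu(z)\,d\mu'(z')=\mathcal C(r^2|p|^2,r^2|q|^2).$$
*Moreover, $|\mathcal C(r^2x,r^2y)-\mathcal C(x,y)|\lesssim(1-r)^{1/2}$ on $[0,1]^2$.*

This is proved in Appendix A. For two Ginibre matrices with $p>0$, the function $-\log\det(1-\mathcal T_0)$ is the covariance kernel found in [1].

### 6.2. Removal of the regularisation

Let $Y=Y_0+\sqrt\kappa\,\Xi$, where $Y_0$ is deterministic, $\Xi$ is Ginibre and $0<\kappa\le1$. We need a Wegner estimate that is uniform in $Y_0$. A bulk estimate for general entries is given in [7]. Our proof goes through an overcrowding bound of the type proved for Coulomb gases in [20].

**Lemma 6.3.** *The one-point function of the eigenvalues of $Y$ is $O(\kappa^{-1}n\log n)$.*

*Proof.* Rescale so that the entries have unit variance. By translation it suffices to bound the one-point function at $0$ by $O(\log n)$.

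In the Schur decomposition $Y=\mathcal U(\operatorname{diag}\xi+T)\mathcal U^*$, the conditional density of $\xi$ given $\mathcal U,T$ is proportional to
$$|\operatorname{Van}(\xi)|^2\exp\Big(-\sum_i|\xi_i-(\mathcal U^*Y_0\mathcal U)_{ii}|^2\Big).$$
Condition also on $\xi_{k+1},\dots,\xi_n$. The density of the remaining variables is $|\chi|^2e^{-\sum_{i\le k}|\xi_i|^2}$, where $\chi$ is entire on $\mathbf C^k$ and vanishes at $0$ to order at least $k(k-1)/2$.

Homogeneous holomorphic polynomials of different degrees are orthogonal on spheres. So the law of $\sum_{i\le k}|\xi_i|^2$ is a mixture of Gamma laws with shapes at least $k(k+1)/2$. A Gamma variable with integer shape $j$ is at most $k$ with probability at most $(ek/j)^j$. Therefore
$$\mathbf P\big(\#\{i:|\xi_i|\le1\}\ge k\big)\le n^k\Big(\frac{2e}{k+1}\Big)^{k(k+1)/2}.$$
For $k=\lceil C\log n\rceil$ with $C$ large this is at most $1/n$. Hence $\mathbf E\#\{i:|\xi_i|\le1\}\lesssim\log n$.

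Finally take $k=1$. By the sub-mean inequality, the conditional density of $\xi_1$ at $0$ is at most $e/\pi$ times the conditional probability of $|\xi_1|\le1$. Taking expectations and multiplying by $n$ proves the claim. ∎

**Lemma 6.4.** *For deterministic $\Theta$, $1/n\le\eta\le1$ and $0<\eta_1\le\eta$,*
$$\big|\mathbf E\operatorname{tr}\big[(R_{\eta_1}(Y)-R_\eta(Y))\Theta\big]\big|\lesssim\|\Theta\|\,\kappa^{-1}\eta^{1/2}\log(n/\kappa).$$

*Proof.* A contraction is an average of unitaries, and $R_\eta(Y)\Theta=R_\eta(\Theta^*Y)$ for unitary $\Theta$. Since $Y_0$ is arbitrary, we may assume $\Theta=I$. Let $u_\eta(z)=n^{-1}\mathbf E\ell_\eta(Y-z)$, so that $\partial_zu_\eta(0)=-\mathbf E\operatorname{tr}R_\eta(Y)$. We claim that on all of $\mathbf C$
$$0\le\partial\bar\partial u_\eta,\ \partial\bar\partial u_{\eta_1}\lesssim\kappa^{-1}\log n,\qquad0\le u_\eta-u_{\eta_1}\lesssim\kappa^{-1}\eta\log(n/\kappa). \tag{6.6}$$
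The lemma then follows from the interior estimate $|\partial u(0)|\lesssim a^{-1}\sup|u|+a\sup|\partial\bar\partial u|$, with $u=u_\eta-u_{\eta_1}$ and $a=\eta^{1/2}$.

For the first bound we use a matrix version of the regularisation of Haagerup and Schultz [10]. Let $\Xi_1,\Xi_2$ be further independent Ginibre matrices. For fixed $Y$, the matrix $Y\Xi_2+\eta\Xi_1$ has the law of $(YY^*+\eta^2)^{1/2}\Xi_2$. Thus
$$\ell_\eta(Y)=\mathbf E_{\Xi_1,\Xi_2}\,\ell_0(Y+\eta\Xi_1\Xi_2^{-1}).$$
So $\partial\bar\partial u_\eta$ is $\pi/n$ times the one-point function of $Y+\eta\Xi_1\Xi_2^{-1}$. Lemma 6.3 applies conditionally on $\Xi_1,\Xi_2$, for any positive $\eta$.

For the second bound, note that $u_\eta-u_{\eta_1}\le n^{-1}\mathbf E\sum_i\log(1+\eta^2s_i^{-2})$, where $s_1\ge\dots\ge s_n$ are the singular values of $Y-z$. Delete $k=\lceil\eta n\rceil$ rows. By interlacing and the negative second moment identity [19, Lemma A.4],
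$$\sum_{i\le n-k}s_i^{-2}\le\sum_{i\le n-k}d_i^{-2},$$
where $d_i$ is the distance of a remaining row to the span of the other remaining rows. This span has codimension $k+1$. Shifting a centred Gaussian vector stochastically increases its norm, so $\mathbf Ed_i^{-2}\le n/(\kappa k)$. The indices $i\le n-k$ therefore contribute at most $\eta/\kappa$.

The same identity without deletion gives $\mathbf Es_n^{-1}\le n\sqrt{\pi n/\kappa}$. By Jensen's inequality each of the other $k$ indices contributes $O(n^{-1}\log(n/\kappa))$. This proves (6.6). ∎

### 6.3. Proof of Proposition 3.2

Choose
$$\eta=n^{-1/10},\qquad\eta'=n^{-1/40},\qquad r=1-n^{-1/400},\qquad Z_\lambda:=P_r\Psi_{\eta'}(X_\lambda).$$
By (6.2), $|\nabla\ell_{\eta'}|\le1/\eta'$. The second derivative of $\ell_{\eta'}=\log|\det G^{-1}|$ in a unit direction is $-\operatorname{Tr}(GE)^2$, where the variation $E$ of $G^{-1}$ satisfies $\|E\|_{HS}^2\le2/n$. It is thus at most $2/(n\eta'^2)$ in modulus. Averaging preserves these bounds, which gives (3.4).

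Apply (6.1) to $\Phi=\Psi_{\eta_1}-\Psi_\eta$ and $\Phi'=\Psi_{\eta'}$, both evaluated at $X_\lambda$. By (6.2), the integrand is the average over $z,z'$ of
$$2\operatorname{Re}\mathbf E\operatorname{tr}\big[(R_{\eta_1}(Y)-R_\eta(Y))(R'^*+\tau R')\big],$$
where $Y=X_\lambda(\mathbf g^s)-z$ and $R'=R_{\eta'}(X_\lambda(\mathbf g)-z')$.

An elliptic matrix has the law of $\sqrt\tau H+\sqrt{1-\tau}\,\Xi$, with independent GUE $H$ and Ginibre $\Xi$. Use this representation for $X_\lambda(\tilde{\mathbf g})$ and condition on $\mathbf g$ and $H$. Lemma 6.4 then applies with $\kappa=(1-s^2)(1-\tau)$ and $\|\Theta\|\le1/\eta'$. Letting $\eta_1\to0$, we obtain
$$|\operatorname{Cov}(\Psi-\Psi_\eta,Z_\lambda)|\lesssim_*\frac{\eta^{1/2}\log n}{\eta'(1-r)}\lesssim n^{-1/50}. \tag{6.7}$$

Lemmas 6.1 and 6.2, applied with $r$ and with $r^2$, give
$$\operatorname{Cov}(\Psi_\eta,Z_\lambda)=\mathcal C(1,\tau^2)+O_*(n^{-1/800}),$$
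$$\operatorname{Cov}(Z_\lambda,Z_{\lambda'})=\mathcal C(|p|^2,|q|^2)+O_*(n^{-1/800}).$$
By (2.1), $\mathcal C(1,\tau^2)=1/2$, which is also the limit of $\operatorname{Var}\Psi$ in (3.3). Together with (6.7) this yields
$$\operatorname{Var}(\Psi-Z_\lambda)=\tfrac12-2\cdot\tfrac12+\tfrac12+O_*(n^{-1/800}).$$
In view of (3.3), we have proved (3.5) with $c_1=1/1600$. ∎

## 7. High chaoses of the log-discriminant

In this section $Y$ has independent standard complex Gaussian entries; this rescaling changes $F$ only by a constant. Put
$$\xi_{ij}=\xi_i-\xi_j,\qquad Q=\sum_i|\xi_i|^2,\qquad\nu=\frac{n(n+1)}2,\qquad m_i=\sum_{j=1}^n\frac1{1+|\xi_{ij}|^2}.$$
For real $\Phi$ in the Gaussian Sobolev space, let $\mathcal D(\Phi):=\mathbf E\sum_{a,b}|\partial\Phi/\partial Y_{ab}|^2$. The part of $\Phi$ in chaoses of order at least $2K$ has squared norm at most $\mathcal D(\Phi)/K$.

Let $\mathcal H$ be the hypersurface of matrices with a multiple eigenvalue. It has real codimension two, so almost every coordinate line avoids it. A square integrable function that is smooth off $\mathcal H$ and has finite $\mathcal D$ therefore belongs to the Sobolev space.

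### 7.1. Eigenvector overlaps

Off $\mathcal H$ we have $\partial\xi_i/\partial Y_{ab}=(\mathsf P_i)_{ba}$, where $\mathsf P_i$ is the spectral projection of $\xi_i$. The conditional expectations $O_{ij}:=\mathbf E[\operatorname{Tr}\mathsf P_i\mathsf P_j^*\mid\xi]$ were computed in [4]; see also [2]. For $i\neq j$ they satisfy
$$O_{ii}=\prod_{k\ne i}\Big(1+\frac1{|\xi_{ik}|^2}\Big),\qquad|O_{ij}|=\frac1{|\xi_{ij}|^2}\prod_{k\ne i,j}\Big|1+\frac1{\xi_{ik}\overline{\xi_{jk}}}\Big| .$$
Cauchy–Schwarz in each factor gives $|O_{ij}|\le\sqrt{O_{ii}O_{jj}}/(1+|\xi_{ij}|^2)$. Hence every smooth symmetric function $\Phi$ of the eigenvalues satisfies
$$\mathcal D(\Phi)\le\mathbf E\sum_iO_{ii}\,m_i\,|\partial_{\xi_i}\Phi|^2. \tag{7.1}$$
This is too crude for $\Phi=Q$, for which there is an exact identity.

**Lemma 7.1.** *We have $\mathbf E\sum_iO_{ii}=\nu$ and $\mathcal D(Q)=\mathbf E\sum_iO_{ii}m_i$.*

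*Proof.* The function $Q$ is continuous in $Y$. Off $\mathcal H$ it is locally a sum of squared moduli of holomorphic functions, and
$$\sum_{a,b}\partial_{ab}\bar\partial_{ab}Q=\sum_i\operatorname{Tr}\mathsf P_i\mathsf P_i^*.$$
Since $\mathcal H$ is polar, $Q$ is subharmonic everywhere. A locally bounded subharmonic function lies in $W^{1,2}_{loc}$, and its Riesz measure does not charge polar sets. So the displayed identity holds in distributions.

By homogeneity $\sum Y_{ab}\partial_{ab}Q=Q$; homogeneity also controls the growth at infinity. Gaussian integration by parts now gives, with $O=\sum_iO_{ii}$,
$$\mathbf EO=\mathbf EQ=\nu,\qquad\mathcal D(Q)=\mathbf EQ^2-\mathbf E[QO]=\nu^2+\nu-\mathbf E[QO].$$
Dilating the eigenvalues in the density $|\operatorname{Van}|^2e^{-Q}$ gives
$$\mathbf E[QO]=\nu\,\mathbf EO+\frac12\frac d{ds}\Big|_{s=1}\mathbf EO(s\xi)=\nu^2-\mathbf E\sum_iO_{ii}(m_i-1).$$
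The differentiation is justified because $O$ is a finite sum of non-negative, integrable, homogeneous functions. Combining the last two displays proves the lemma. ∎

### 7.2. Dirichlet form of the regularised energy

For $0<\delta\le1$ let $F_\delta:=\frac12\sum_{i\ne j}\log(|\xi_{ij}|^2+\delta^2)$.

**Lemma 7.2.** *We have $\mathcal D(F_\delta)\lesssim n^2\log n\,\log(2/\delta)$.*

*Proof.* Let $\widetilde{\mathbf E}$ be the expectation under the eigenvalue law tilted by $nO_{11}/\nu$. Write $z=\xi_1$ and $m=m_1$. The tilted density is proportional to
$$e^{-|z|^2}\,|\operatorname{Van}(\xi_2,\dots,\xi_n)|^2\prod_{k\ge2}(1+|z-\xi_k|^2)\,e^{-|\xi_k|^2}. \tag{7.2}$$
Given $z$, the other points form a determinantal polynomial ensemble with weight $(1+|z-w|^2)e^{-|w|^2}$. The first factor of the weight varies by a bounded ratio on unit discs. The sub-mean inequality therefore bounds the one-point function by an absolute constant. By Hadamard's inequality, the higher correlation functions are at most products of one-point functions.

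Let $\psi(w)=(|w|+\delta)^{-1}(1+|w|^2)^{-1}$. Then $\int\psi\lesssim1$ and $\int\psi^2\lesssim\log(2/\delta)$. The one-point function is bounded and has mass $n-1$, so its integral against $(1+|z-w|^2)^{-1}$ is $O(\log n)$. Expanding in correlation functions yields
$$\widetilde{\mathbf E}\,m\lesssim\log n,\qquad\widetilde{\mathbf E}\Big[m\Big(\sum_{k\ge2}\psi(\xi_{1k})\Big)^2\Big]\lesssim\log n\,\log(2/\delta). \tag{7.3}$$

The logarithmic $z$-derivative of (7.2) is
$$\beta=-\bar z+\sum_{k\ge2}\frac{\overline{\xi_{1k}}}{1+|\xi_{1k}|^2}.$$
We have $\partial_z\bar\beta\ge-1$ and $|\partial_zm|\le m/2$. Integration by parts in $z$ gives
$$\widetilde{\mathbf E}[m|\beta|^2]=-\widetilde{\mathbf E}\,\partial_z(m\bar\beta)\le\widetilde{\mathbf E}\,m+\tfrac12\widetilde{\mathbf E}[m|\beta|].$$
Using $2|\beta|\le1+|\beta|^2$, we get $\widetilde{\mathbf E}[m|\beta|^2]\le2\widetilde{\mathbf E}\,m$.

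Finally,
$$\big|\partial_{\xi_1}(F_\delta-Q)-\beta\big|\le2\sum_{k\ge2}\psi(\xi_{1k}).$$
So (7.1) and (7.3) give $\mathcal D(F_\delta-Q)\lesssim\nu\log n\log(2/\delta)$. Lemma 7.1 gives $\mathcal D(Q)=\nu\widetilde{\mathbf E}\,m\lesssim\nu\log n$, and the claim follows. ∎

*Proof of Proposition 3.3.* The two-point function of $Y$ at $(z,w)$ is at most $1/\pi$ times the one-point function at $z$. By Cauchy–Schwarz,
$$\mathbf E|F_\delta-F|^2\lesssim n^3\int\log^2\big(1+\delta^2|w|^{-2}\big)\,d^2w\lesssim n^3\delta^2 .$$
Therefore $n^2\sum_{k\ge K}w_{k,n}\lesssim n^3\delta^2+\mathcal D(F_\delta)/K$. Take $\delta=1/(nK)$ and apply Lemma 7.2. ∎

## Appendix A. Proof of Lemma 6.2

Put $x=|p|^2$, $y=|q|^2$ and
$$\mathsf J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\Gamma=\begin{pmatrix}p&q\\\bar q&\bar p\end{pmatrix},\qquad g=\mathsf JM_0,\qquad g'=M_0'\mathsf J .$$
By cyclicity, $\operatorname{Tr}\mathcal T_0^m$ is the trace of the $m$-th power of $b\mapsto\Gamma\circ(gbg')$, where $\circ$ is the entrywise product.

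The matrices $g,g'$ lie in $SU(2)$. Under $\mu\otimes\mu'$ their upper left entries are independent and uniform on the unit disc. Conjugating $g$ and $g'$ by diagonal unitaries does not change the trace, because multiplication by diagonal matrices commutes with $b\mapsto\Gamma\circ b$. Hence we may take $g,g'$ independent and Haar distributed on $SU(2)$.

The matrices $\left(\begin{smallmatrix}a&c\\-\bar c&\bar a\end{smallmatrix}\right)$ form a real subspace $\mathbf R^4$ whose complexification is the space of all $2\times2$ matrices. On it, $b\mapsto gbg'$ is a Haar distributed element $\mathcal O$ of $SO(4)$. The map $b\mapsto\Gamma\circ b$ acts as $\Lambda:(a,c)\mapsto(pa,qc)$, with $\det\Lambda=xy$. We must therefore compute $\mathbf E\operatorname{Tr}(\Lambda\mathcal O)^m$.

In terms of irreducible characters of $GL(4)$, the Murnaghan–Nakayama rule reads
$$\operatorname{Tr}T^m=\sum_{j=0}^{\min(3,m-1)}(-1)^js_{(m-j,1^j)}(T).$$
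Averaging over $\mathcal O$ inserts the projection onto the $SO(4)$-invariant vectors. An irreducible representation has such a vector exactly when the four entries of its highest weight have the same parity, and the vector is then unique up to scale [8, Section 12.3]. So the average vanishes for odd $m$. For $m=2k$ only two representations remain: $\operatorname{Sym}^{2k}$ and, if $k\ge2$, $\det\otimes\operatorname{Sym}^{2k-4}$.

Let $\omega,\omega'$ be independent and uniform on $S^3$. The invariant vector of $\operatorname{Sym}^{2k}$ is $\mathbf E\,\omega^{\otimes2k}$, so
$$\beta_k:=\mathbf E\,s_{(2k)}(\Lambda\mathcal O)=\frac{\mathbf E(\omega\cdot\Lambda\omega')^{2k}}{\mathbf E(\omega\cdot\omega')^{2k}}=\mathbf E|\Lambda\omega'|^{2k}=\int_0^1\big(tx+(1-t)y\big)^k\,dt=\frac1{k+1}\sum_{j=0}^kx^jy^{k-j}.$$
With $\beta_{-1}=0$ we obtain
$$\mathbf E\operatorname{Tr}(\Lambda\mathcal O)^{2k}=\beta_k-xy\,\beta_{k-2}.$$

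On the other hand, for $x,y<1$ formula (2.1) reads $\mathcal C=\frac12-\frac12(1-x)(1-y)\sum_{k\ge0}\beta_k$. Using
$$k(x+y)\beta_{k-1}=(k+1)\beta_k+(k-1)xy\,\beta_{k-2}$$
and collecting terms of equal degree, we get
$$\mathcal C(x,y)=\sum_{k\ge1}\frac{\beta_k-xy\,\beta_{k-2}}{2k}. \tag{A.1}$$
Evaluating at $(r^2x,r^2y)$ proves the first claim.

In the $k$-th term of (A.1), the coefficients of $x^k$ and $y^k$ equal $1/(2k(k+1))$, and the other $k-1$ coefficients equal $-1/(k(k^2-1))$. The series thus converges uniformly on $[0,1]^2$, and
$$|\mathcal C(r^2x,r^2y)-\mathcal C(x,y)|\le\sum_{k\ge1}\frac{2(1-r^{2k})}{k(k+1)}\lesssim(1-r)^{1/2}.\qquad∎$$
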